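# A Short Proof of Robust $k$-center Clustering using a Noisy Comparison Oracle

Claude

*Autonomous unpublished manuscript*

## Abstract

Addanki, Galhotra and Saha showed that $k$-center clustering can be approximated within $2+O(\mu)$ when distances can only be compared, by an oracle that may lie whenever the two distances are within a factor $1+\mu$. Their result rests on an algorithm for finding an approximate maximum. We give short, self-contained proofs of both guarantees, with better bounds. Our algorithm for the maximum is a single loop, and its probabilistic analysis comes down to the inequality $(1-q)(1+q)\le 1$. The clustering guarantee then follows from one chain of three inequalities.

## 1 Introduction

In many clustering tasks the distances between records are unavailable, but a person or a classifier can say which of two pairs is closer. Such answers are least reliable when the two distances are similar. Addanki, Galhotra and Saha [2] model this by an oracle that must be correct if the compared quantities differ by more than a factor $1+\mu$, and is adversarial otherwise. Even finding a maximum needs care in this model.

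**Example 1.1.** Scan the values $(1+\mu)^{n-1},\dots,1+\mu,1$ in this order, keeping the winner of each comparison. The oracle may favor the newcomer every time, so the scan can return the smallest value.

Two familiar operations each solve half of the problem [1, 3].

- **Pivoting is safe but can be slow.** Compare a pivot with all remaining records and discard those it beats. If the pivot is close to the maximum, so is every survivor. However, the oracle may let each pivot lose to everyone.
- **Pairing is fast but can lose the maximum.** Pair the records at random and discard the losers. This halves the set, but the maximum may lose to a record close to it.

A record close to the maximum is therefore harmful as its partner and helpful as a pivot. The helpful event is always at least as likely as the harmful one. Our proof uses this observation directly.

### 1.1 Our Contributions

We take the main theorem of [2] to be its $k$-center guarantee under adversarial noise (Theorem 4.2 there), together with the guarantee for the maximum on which it rests (Theorem 3.6 there). We prove both. As in [2], the oracle is adaptive, the algorithms do not know $\mu$, and the success probability is $1-\delta$. Our query bounds hold in every execution.

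(i) **Maximum.** The guarantee in [2] is a $(1+\mu)^3$-approximation with $O(n\log^2(1/\delta))$ queries. We obtain a $(1+\mu)^2$-approximation with at most $3n\lceil\log_2(1/\delta)\rceil$ queries (Theorem 3.3).

The proof in [2] combines sampling, repeated tournaments on random partitions and a final round robin. It splits into two cases according to how many records are close to the maximum. Ours needs none of these steps.

The closest earlier work is the algorithm COMB of Acharya et al. [1]. It is stated for additive noise, which is the present model on a logarithmic scale. **Up to the constant 3, the bound of Theorem 3.3 is due to them**, as is the idea of combining pivots with random pairings. COMB works in phases, repeats each operation a prescribed number of times, and filters records by their fraction of wins. Its analysis needs a concentration bound and an argument that the set shrinks. Our contribution is to do each operation once per round and let losses accumulate across rounds. Counting losses then bounds the cost, and one potential function bounds the error, with no phases or concentration bounds.

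(ii) **$k$-center Clustering.** For $\mu<1/18$, the guarantee in [2] is a $(2+O(\mu))$-approximation, obtained as $2(1+\mu)^9$, with $O(nk^2+nk\log^2(k/\delta))$ queries. For every $\mu\ge0$, we obtain $2(1+\mu)^5$ with $O(nk^2+nk\log(k/\delta))$ queries (Theorem 4.2).

We keep the greedy algorithm of Gonzalez [5] used in [2], but replace both of its subroutines. Under our assignment rule, a point's distance to its center never exceeds an earlier such distance by more than a factor $1+\mu$. This lets us apply Gonzalez's pigeonhole argument once, in place of the two-case reduction and the separate farthest-point lemma of [2].

The results of [2] for probabilistic noise concern a different model, and we do not treat them.

### 1.2 Other Related Work

Ajtai et al. [3] introduced the additive model and gave a randomized algorithm with error three times the noise threshold and $O(n)$ queries. The safety of pivoting appears in their deterministic algorithm. Their randomized algorithm already plays sampling against the chance of meeting a close opponent. Eliminating a player only after several losses is an old device, used for instance against a bounded number of lies [7]. Our assignment rule is the quick-select procedure of [1], with pivots taken in order of arrival.

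Galhotra, Raychaudhury and Sintos [4] study further clustering objectives with these oracles. As summarized in [6], their $k$-center algorithm gives an $O((1+\mu)^{13})$-approximation with $O((nk+k^3)\log^2 n)$ queries. For some values of $k$ this is fewer queries than we use. Our proofs do not rely on any cited result.

## 2 Preliminaries

Let $V$ be a set of $n\ge1$ records with fixed, unknown, nonnegative values. We write $v$ for both a record and its value. Throughout, $0<\delta<1$, $\mu\ge0$ and $\rho=1+\mu$.

### 2.1 Noise Model

**Definition 2.1 (Comparison Oracle).** Given two records, the oracle reports one of them as the larger, and we say that this record *beats* the other. The only constraint on the answer is

$$u \text{ beats } v\quad\Longrightarrow\quad v\le\rho\,u. \tag{1}$$

Every answer allowed by the adversarial model of [2] satisfies (1). The oracle may use the values, all earlier queries and all coins tossed so far. It need not answer repeated queries consistently.

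### 2.2 Quadruplet Oracle

For clustering, $V$ carries an unknown metric $d$. A *quadruplet oracle* is a comparison oracle on pairs of points, where the value of the pair $(u,v)$ is $d(u,v)$.

**Problem 2.2 ($k$-center clustering).** Choose at most $k$ centers in $V$, and a map $\pi$ from $V$ to the centers, minimizing the radius $\max_v d(v,\pi(v))$. We denote the minimum radius by $\mathrm{OPT}$.

## 3 Finding Maximum

Algorithm 1 works in rounds, each with one pivot and one random pairing. Losing to the pivot in line 5 eliminates a record at once. Losing in the pairing only costs a *strike*, and $t\ge1$ strikes eliminate a record.

**Algorithm 1: Max-Strike$(V,t)$**

1. $S\leftarrow V$. Every record starts with no strikes.
2. **while** $S\neq\emptyset$ **do**
3. &emsp; Draw a pivot $p$ uniformly from $S$.
4. &emsp; Independently of $p$, split all of $S$ uniformly at random into pairs, leaving one record out if $|S|$ is odd. Compare each pair and give the loser a strike.
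5. &emsp; Compare $p$ with every other record of $S$.
6. &emsp; Remove $p$, the records it beat in line 5, and the records with $t$ strikes.
7. **return** the last pivot.

Each round removes its pivot, so there are at most $n$ rounds.

**Theoretical Guarantees.** We first count the queries by charging them to strikes.

**Lemma 3.1.** *Algorithm 1 makes at most $3nt$ queries.*

*Proof.* A round with $|S|=m$ hands out $\lfloor m/2\rfloor$ strikes and makes $\lfloor m/2\rfloor+m-1\le3\lfloor m/2\rfloor$ queries. No record receives more than $t$ strikes. ∎

Fix a record $v_{\max}$ of maximum value, and let $C=\{v\in V: v_{\max}\le\rho v\}$. This set contains $v_{\max}$ and, by (1), every record that ever beats $v_{\max}$.

**Lemma 3.2.** *With probability at least $1-2^{-t}$, some pivot lies in $C$.*

*Proof.* Let $Z=2^{\text{number of strikes of }v_{\max}}$ as long as no pivot has been in $C$, and let $Z=0$ afterwards. Initially $Z=1$. We show that no round increases $Z$ in expectation.

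Condition on the history before a round. We may assume $v_{\max}\in S$, since otherwise $Z$ cannot grow. Put $m=|S|$, $c=|S\cap C|$ and $q=c/m$, and consider two events.

- $A$: the pivot is not in $C$. This has probability $1-q$.
- $B$: $v_{\max}$ is paired with a member of $C$. By symmetry, this has probability at most $\frac{c-1}{m-1}\le q$. (It has probability $0$ if $m=1$.)

These events depend only on the coins of this round, and they are independent. The record $v_{\max}$ can receive a strike only if $B$ occurs. So, whatever the oracle answers, the new value $Z'$ is at most $Z\cdot\mathbf 1_A\cdot(1+\mathbf 1_B)$. Conditionally on the history,

$$\mathbf E[Z']\le Z\,(1-q)(1+q)\le Z.$$

Hence the final value of $Z$ has expectation at most $1$.

If no pivot lies in $C$, then $v_{\max}$ is never a pivot and never loses to one. It must therefore leave $S$ with $t$ strikes, and the final value of $Z$ is $2^t$. By Markov's inequality, this has probability at most $2^{-t}$. ∎

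**Theorem 3.3.** *With probability at least $1-2^{-t}$, Algorithm 1 returns a record $u\ge v_{\max}/(1+\mu)^2$. For $t=\lceil\log_2(1/\delta)\rceil$, it succeeds with probability at least $1-\delta$ and makes at most $3n\lceil\log_2(1/\delta)\rceil$ queries.*

*Proof.* Suppose some pivot $p$ lies in $C$. The last pivot $u$ either equals $p$, or survived the round of $p$ and so beat $p$. In both cases $v_{\max}\le\rho p\le\rho^2u$. Now apply Lemmas 3.1 and 3.2. ∎

## 4 $k$-center Clustering

The greedy algorithm alternates between making a farthest point a new center and reassigning the points. We implement the two steps as follows.

**Approx-Farthest.** Run Algorithm 1 on $V$, giving $v$ the value $d(v,\pi(v))$. Each comparison is one quadruplet query.

**Assign.** Each point $v$ keeps a list $H(v)$ of all centers to which it has been assigned, and $\pi(v)$ is the last entry. It moves to a new center only if that center is reported closer than *every* entry of the list. This prevents the drift seen in Example 1.1.

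**Algorithm 2: Greedy$(V,k,\delta)$**

1. Choose $s_1\in V$ arbitrarily, and set $H(v)\leftarrow(s_1)$ for all $v$.
2. **for** $i=2$ to $k$ **do**
3. &emsp; $s_i\leftarrow$ Max-Strike$(V,\lceil\log_2(k/\delta)\rceil)$, with values $d(v,\pi(v))$.
4. &emsp; For each $v$, compare $d(v,s_i)$ with $d(v,h)$ for every $h\in H(v)$. If $d(v,s_i)$ is reported smaller every time, append $s_i$ to $H(v)$.
5. **return** $s_1,\dots,s_k$ and $\pi$.

**Theoretical Guarantees.** Let $D_i(v)$ be the value of $d(v,\pi(v))$ once $s_1,\dots,s_i$ have been processed.

**Lemma 4.1.** *For every $v\in V$ and $1\le j\le i\le k$,*

$$\text{(a)}\ \ D_i(v)\le\rho\,D_j(v),\qquad\qquad\text{(b)}\ \ D_i(v)\le\rho^2\,d(v,s_j).$$

*Proof.* Consider $H(v)$ after $s_i$ has been processed. Its last entry was reported closer than all earlier entries. By (1), $D_i(v)\le\rho\,d(v,h)$ for every $h\in H(v)$.

Taking $h$ to be the center of $v$ just after $s_j$ was processed gives (a). For (b), either $s_j$ is in the list, or some entry was reported closer than $s_j$. In both cases some $h\in H(v)$ has $d(v,h)\le\rho\,d(v,s_j)$. ∎

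**Theorem 4.2.** *For every $\mu\ge0$, Algorithm 2 returns a clustering of radius at most $2(1+\mu)^5\,\mathrm{OPT}$ with probability at least $1-\delta$. It makes at most*

$$n\binom k2+3n(k-1)\lceil\log_2(k/\delta)\rceil$$

*queries. In particular, for $\mu<1/18$ it is a $(2+12\mu)$-approximation using $O(nk^2+nk\log(k/\delta))$ queries.*

*Proof.* In iteration $i$, line 4 makes at most $n(i-1)$ queries. Together with Lemma 3.1, this gives the query bound.

The values used in line 3 are fixed before each call. So Theorem 3.3 applies conditionally on the past, and each call fails with probability at most $\delta/k$. With probability at least $1-\delta$, no call fails, and then

$$\max_v D_i(v)\le\rho^2D_i(s_{i+1}) \tag{2}$$

for $1\le i<k$. Let $w$ maximize $D_k$, so that the returned radius is $R=D_k(w)$. Set $s_{k+1}=w$, which makes (2) true for $i=k$ as well.

For all $1\le j\le i\le k$, Lemma 4.1(a), inequality (2) and Lemma 4.1(b) give, in this order,

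$$R=D_k(w)\ \le\ \rho\,D_i(w)\ \le\ \rho^3D_i(s_{i+1})\ \le\ \rho^5\,d(s_{i+1},s_j).$$

Thus the $k+1$ points $s_1,\dots,s_{k+1}$ have pairwise distances at least $R/\rho^5$. Two of them share a center in an optimal clustering, and so are within $2\,\mathrm{OPT}$ of each other. Hence $R\le2\rho^5\,\mathrm{OPT}$.

Finally, $(1+\mu)^5\le1+6\mu$ for $0\le\mu<1/18$. ∎

## 5 Conclusion

We reproved the guarantees of [2] for the maximum and for $k$-center under adversarial noise, with smaller approximation factors and one fewer logarithm in the query bounds. The $nk^2$ term comes only from the assignment step. It would be interesting to remove it with an equally short argument.
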